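# A short proof of the second-order $p$-Poincaré inequalities on the Poisson space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trauthwein bounded the Wasserstein and Kolmogorov distances between a Poisson functional and a Gaussian using only $2+\varepsilon$ moments of the add-one costs. Her proof rests on an Itô formula for anticipating integrands and an $L^p$ estimate for Skorohod integrals. We show that neither is needed. In Stein's method the heavy-tailed quantities are paired only with bounded functionals, and such pairings are controlled by two classical $L^2$ identities and Hölder's inequality. This gives the full theorem, with smaller constants and one term fewer.

## 1. The theorem and what is new

Let $\chi$ be a Poisson process on a $\sigma$-finite measure space $(\mathbb X,\lambda)$, and write $dx$ for $\lambda(dx)$. A *functional* is a measurable real function $G=G(\chi)$. A *field* is a jointly measurable family $h=(h_y)_{y\in\mathbb X}$ of functionals. Put
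$$D_xG=G(\chi+\delta_x)-G(\chi),\qquad D^2_{xy}=D_xD_y .$$
By the Mecke equation, an almost sure property of $\chi$ holds almost surely for $\chi+\delta_x$, for almost every $x$. Statements involving points $x,y$ are meant almost everywhere.

The norm $\|\cdot\|_r$ and the pairing $\langle\cdot,\cdot\rangle$ integrate over the probability space and over every point variable that is not displayed. For example,
$$\|h_y\|_r^r=\mathbb E|h_y|^r,\qquad \|h\|_r^r=\int\mathbb E|h_y|^r\,dy,\qquad \|Dh\|_r^r=\iint\mathbb E|D_xh_y|^r\,dx\,dy .$$
Let $\operatorname{dom}D=\{G\in L^2:\|DG\|_2<\infty\}$.

Throughout, $p,q\in(1,2]$, $p'=p/(p-1)$, $c=4^{1/p}$, and $N$ is standard normal. We fix $F\in\operatorname{dom}D$ with mean $0$ and variance $1$; the general case follows by standardising $F$. Put $a_y=\|D_yF\|_{2p}$ and $b_{xy}=\|D^2_{xy}F\|_{2p}$, and define
$$A_1=\Big(\int\Big(\int a_yb_{xy}\,dy\Big)^pdx\Big)^{1/p},\qquad A_2=\Big(\int\Big(\int b_{xy}^2\,dy\Big)^pdx\Big)^{1/p},$$
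$$A_4=\Big(\int a_y^{2p}\,dy\Big)^{1/p},\qquad A_5=\Big(\iint b_{xy}^{2p}\,dx\,dy\Big)^{1/p},\qquad A_6=\Big(\iint a_y^pb_{xy}^p\,dx\,dy\Big)^{1/p}.$$
In this notation, Trauthwein's seven error terms are
$$\gamma_1=\sqrt{\tfrac2\pi}\,cA_1,\qquad \gamma_2=\tfrac12\sqrt{\tfrac2\pi}\,cA_2,\qquad \gamma_3=2\|DF\|_{q+1}^{q+1},\qquad \gamma_4=cA_4,$$
$$\gamma_5=cp^{1/p}A_5,\qquad \gamma_6=2cp^{1/p}A_6,\qquad \gamma_7=\Big(8p\iint b_{xy}\,a_x\,a_y^{2p-2}\,dx\,dy\Big)^{1/p}.$$
Her main theorem [T, Theorem 3.4] states that the Wasserstein and Kolmogorov distances satisfy
$$d_W(F,N)\le\gamma_1+\gamma_2+\gamma_3,\qquad d_K(F,N)\le\sqrt{\tfrac\pi2}\,(\gamma_1+\gamma_2)+\gamma_4+\gamma_5+\gamma_6+\gamma_7 .$$
We prove the following, which implies it term by term.

**Theorem 1.** *Under the same hypotheses,*
$$d_W(F,N)\le\tfrac34\gamma_1+\tfrac12\gamma_2+\tfrac1q\gamma_3,$$
$$d_K(F,N)\le\sqrt{\tfrac\pi2}\,\big(\tfrac38\gamma_1+\tfrac14\gamma_2\big)+\tfrac12\gamma_4+\tfrac14\gamma_5+\tfrac38\gamma_6 .$$

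**Previous work.** Last, Peccati and Schulte [LPS], building on [PSTU], proved bounds of this kind under fourth moments, that is, for $p=2$. To reach $p<2$, Trauthwein adds a time coordinate and proves an Itô formula for anticipating integrands. From it she derives a moment estimate for Skorohod integrals. With the Clark–Ocone formula and several approximation arguments, this yields a $p$-Poincaré inequality and a bound for the Kolmogorov remainder [T, Section 4 and Appendices A–C].

To my knowledge, this is the only existing proof for $p<2$. As noted in [T], cases of the $p$-Poincaré inequality also follow from Chafaï's $\Phi$-Sobolev inequalities [C], but these do not cover the anticipating integrand in the Kolmogorov bound. The later papers [T2, CP] take the $p$-Poincaré inequality from [T]. Trauthwein and Yukich [TY] recently removed $\gamma_7$ in the case $p=2$.

**What is new.** Lemma 2 below replaces that whole development. The proof of Theorem 1 uses no time coordinate, stochastic integral, Itô formula or $p$-Poincaré inequality. It also removes $\gamma_7$ for every $p$ and at least halves each remaining term of the Kolmogorov bound. This improves constants rather than rates, since $\gamma_7^p\le 8pA_1A_4^{p-1}$ by Hölder's inequality.

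The way we apply Stein's method is standard. The decomposition (7) and the product estimate (8) follow [PSTU, LPS]. The use of the exponent $q$ comes from [BPT], and the monotonicity argument for $d_K$ from [SZ, LPY].

Sections 2–4 contain the complete proof of Theorem 1. Section 5 applies the same idea to the conditional bound [T, Theorem 3.3], so that both bounds used in the geometric applications of [T] are covered. Section 6 records two by-products.

## 2. Classical tools

We use three standard facts, all of which are also used in [T].

**Stein's equation** [CGS, Lemmas 2.3 and 2.4]. Consider
$$f'(w)-wf(w)=\varphi(w)-\mathbb E\varphi(N).$$

- If $\varphi$ is $1$-Lipschitz, there is a solution with $|f'|\le\sqrt{2/\pi}$ for which $f'$ is $2$-Lipschitz.
- If $\varphi=\mathbf 1_{(-\infty,z]}$, there is a Lipschitz solution, with $f'(z)$ defined by the equation, for which $wf(w)$ is nondecreasing. Each of $f'(w)$ and $wf(w)$ takes its values in an interval of length $1$.

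Thus $d_W(F,N)$ and $d_K(F,N)$ are the suprema of $|\mathbb E[Ff(F)-f'(F)]|$ over the first and the second family of solutions, respectively.

**The Fock space isometry** ([LP, Theorem 1.1], [LPS, Section 2]). For $G,Y\in L^2$ and $n\ge0$, put
$$T_nG(x_1,\dots,x_n)=\mathbb E\,D_{x_1}\cdots D_{x_n}G,\qquad [G,Y]_n=\frac1{n!}\int T_nG\;T_nY\,d\lambda^n .$$
Then $G\in\operatorname{dom}D$ if and only if $\sum_n n[G,G]_n<\infty$, and
$$\mathbb E[GY]=\sum_{n\ge0}[G,Y]_n,\qquad \langle DG,DY\rangle=\sum_{n\ge0}n[G,Y]_n, \tag{1}$$
the second identity for $G,Y\in\operatorname{dom}D$.

**The Ornstein–Uhlenbeck semigroup** [LPS, Section 3]. For $s\in[0,1]$, keep each point of $\chi$ independently with probability $s$, and add an independent Poisson process of intensity $(1-s)\lambda$. The result $\chi_s$ has the law of $\chi$. Hence $P_sG=\mathbb E[G(\chi_s)\mid\chi]$ preserves means and contracts every $L^r$, $1\le r\le\infty$. For $G\in L^2$,
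$$D_{x_1}\cdots D_{x_n}P_sG=s^nP_sD_{x_1}\cdots D_{x_n}G .$$

Let $R=\int_0^1P_s\,ds$. Integrating these properties over $s$ gives, for $G\in L^2$ and $1\le r\le\infty$,
$$\|RG\|_r\le\|G\|_r,\qquad \|D_xRG\|_r\le\tfrac12\|D_xG\|_r,\qquad T_nRG=\frac{T_nG}{n+1}. \tag{2}$$
(The field $RDG$ is the one usually written $-DL^{-1}G$.)

Two familiar identities follow. First, if $Y\in L^2$, then $RY\in\operatorname{dom}D$, and for every $G\in\operatorname{dom}D$,
$$\mathbb E[GY]=\mathbb E[G\,RY]+\langle DG,DRY\rangle . \tag{3}$$
By (1) and (2), this is just $1=\frac1{n+1}+\frac n{n+1}$.

Second, if each of $G$ and $Z$ is bounded or belongs to $\operatorname{dom}D$, then
$$\int\mathbb E[D_yG\;RD_yZ]\,dy=\sum_{n\ge0}\int\frac{[D_yG,D_yZ]_n}{n+1}\,dy=\sum_{n\ge0}[G,Z]_{n+1}=\operatorname{Cov}(G,Z). \tag{4}$$
Here we used $T_n(D_yG)=T_{n+1}G(y,\cdot)$. The sum and the integral may be exchanged by Cauchy–Schwarz and (1).

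## 3. The key lemma

**Lemma 2.** *Let $Z$ be a functional with values in an interval of length $\ell$. For every integrable functional $G$ and every field $h$ with $\|h\|_1<\infty$,*
$$\text{(a)}\quad|\operatorname{Cov}(G,Z)|\le\frac{c\ell}4\,\|DG\|_p,\qquad\qquad\text{(b)}\quad|\langle h,DZ\rangle|\le\frac{c\ell}4\,\big(\|h\|_p+\|Dh\|_p\big).$$

*Proof.* We may assume $0\le Z\le1$ and $\ell=1$. Put $u_y=RD_yZ$. Apply (4) with $G=Z$, and then (3) with $G=u_y$ and $Y=D_yZ$:
$$\operatorname{Var}Z=\int\mathbb E[u_yD_yZ]\,dy=\|u\|_2^2+\|Du\|_2^2 . \tag{5}$$
Since $|DZ|\le1$ and $|D^2Z|\le2$, (2) gives $|u|\le1$ and $|Du|\le1$. As $p'\ge2$, it follows that
$$\|u\|_{p'}^{p'}+\|Du\|_{p'}^{p'}\le\operatorname{Var}Z\le\tfrac14 .$$
So $\|u\|_{p'}$ and $\|Du\|_{p'}$ are both at most $4^{-1/p'}=c/4$.

We may assume that the right sides of (a) and (b) are finite. We may also assume that $G$ and $h$ are bounded. Indeed, clipping their values to $[-m,m]$ does not increase the right sides, and the left sides converge as $m\to\infty$ by dominated convergence.

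Now $DG$ and $Dh$ are bounded and in $L^p$, hence in $L^2$. So $G$ and almost every $h_y$ belong to $\operatorname{dom}D$. By (4), and by (3) applied to $h_y$ and $D_yZ$,
$$\operatorname{Cov}(G,Z)=\langle DG,u\rangle,\qquad \langle h,DZ\rangle=\langle h,u\rangle+\langle Dh,Du\rangle . \tag{6}$$
Hölder's inequality gives (a) and (b). ∎

## 4. Proof of Theorem 1

Put $H_y=RD_yF$ and $\Gamma=\int H_yD_yF\,dy$. By (2), $\|H\|_2\le\|DF\|_2<\infty$, so $\Gamma$ is integrable. By (4), $\mathbb E\Gamma=1$.

Let $f$ be a solution of Stein's equation from either family. Since $f$ is Lipschitz, $f(F)\in\operatorname{dom}D$, and (4) gives $\mathbb E[Ff(F)]=\langle H,Df(F)\rangle$. Hence
$$\mathbb E[Ff(F)-f'(F)]=\operatorname{Cov}(\Gamma,f'(F))+\langle H,e\rangle, \tag{7}$$
where
$$e_y=D_yf(F)-f'(F)D_yF=\int_0^{D_yF}\big(f'(F+v)-f'(F)\big)\,dv .$$

Let $h_y$ denote either $H_yD_yF$ or $|H_y|D_yF$. In both cases $\|h\|_1<\infty$. The product rule $D(XY)=X\,DY+Y\,DX+DX\,DY$ and the inequality $\big|D_x|H_y|\big|\le|D_xH_y|$ give
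$$|D_xh_y|\le|H_y|\,|D^2_{xy}F|+|D_xH_y|\,\big(|D_yF|+|D^2_{xy}F|\big). \tag{8}$$
By (2), $\|H_y\|_{2p}\le a_y$ and $\|D_xH_y\|_{2p}\le\frac12b_{xy}$. So, by Cauchy–Schwarz,
$$\|h_y\|_p\le a_y^2,\qquad \|D_xh_y\|_p\le\tfrac32a_yb_{xy}+\tfrac12b_{xy}^2 . \tag{9}$$

**The covariance term.** Take $h_y=H_yD_yF$. The integral defining $\Gamma$ converges absolutely almost surely at $\chi$, and therefore also at $\chi+\delta_x$. Thus $D_x\Gamma=\int D_xh_y\,dy$. Minkowski's inequality and (9) give $\|D\Gamma\|_p\le\frac32A_1+\frac12A_2$. By Lemma 2(a),
$$|\operatorname{Cov}(\Gamma,f'(F))|\le\frac{c\ell}8\,(3A_1+A_2).$$
For $d_W$ we take $\ell=2\sqrt{2/\pi}$, and the bound equals $\frac34\gamma_1+\frac12\gamma_2$. For $d_K$ we take $\ell=1$, and it equals $\sqrt{\pi/2}\,(\frac38\gamma_1+\frac14\gamma_2)$.

**The remainder for $d_W$.** Here $|f'(F+v)-f'(F)|\le2\min(|v|,1)$. So $|e_y|\le\rho(D_yF)$, where
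$$\rho(t)=2\int_0^{|t|}\min(v,1)\,dv\le\tfrac2q|t|^q . \tag{10}$$
By Hölder's inequality and (2),
$$|\langle H,e\rangle|\le\tfrac2q\,\|H\|_{q+1}\|DF\|_{q+1}^q\le\tfrac1q\gamma_3 .$$

**The remainder for $d_K$.** Up to an additive constant, $f'(w)$ is the difference of the nondecreasing functions $wf(w)$ and $\mathbf 1_{\{w>z\}}$. Let $g$ be their sum, which takes values in an interval of length $2$. For $v$ between $0$ and $D_yF$,
$$|f'(F+v)-f'(F)|\le|g(F+v)-g(F)|\le|D_yg(F)| .$$
Since $g$ is nondecreasing, this gives $|e_y|\le D_yF\,D_yg(F)$. Take $h_y=|H_y|D_yF$. By Lemma 2(b) with $\ell=2$, and by (9),
$$|\langle H,e\rangle|\le\langle h,Dg(F)\rangle\le\frac c2\Big(A_4+\tfrac12A_5+\tfrac32A_6\Big)\le\tfrac12\gamma_4+\tfrac14\gamma_5+\tfrac38\gamma_6 .$$

Inserting these bounds into (7) proves Theorem 1. ∎

## 5. The conditional bound

In this section the Poisson process lives on $\mathbb X\times[0,1]$, with intensity $\lambda\otimes dt$. Points are compared by their time coordinates, and $x\vee y$ is the later of $x$ and $y$. Let $\mathbb E_y$ denote conditional expectation given the points strictly earlier than $y$, defined by integrating out the other points. Put
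$$\nabla_yG=\mathbb E_yD_yG,\qquad \bar a_y=\big\|\mathbb E_y|D_yF|\big\|_{2p},\qquad \bar b_{xy}=\big\|\mathbb E_{x\vee y}|D^2_{xy}F|\big\|_{2p}.$$
Let $\beta_1$ be $\gamma_1$ with $a,b$ replaced by $\bar a,\bar b$. Let $\beta_2$ be $\gamma_2$ with $b_{xy}$ replaced by $\mathbf 1_{\{x<y\}}\bar b_{xy}$. Finally, put
$$\beta_3=2\|\nabla F\|_{q+1}^{q+1},\qquad \beta_4=2^{3-q}\iint_{y\le x}\|\nabla_yF\|_2\,\|\mathbb E_xD^2_{xy}F\|_{2q}^q\,dx\,dy .$$
The next result is [T, Theorem 3.3], improved by the factor $1/q$.

**Theorem 3.** $\ d_W(F,N)\le\beta_1+\beta_2+\frac1q(\beta_3+\beta_4)$.

*Proof.* In place of (4) we use the covariance identity of Last and Penrose [LP, Theorem 1.5]:
$$\operatorname{Cov}(G,Z)=\langle\nabla G,\nabla Z\rangle\qquad(G,Z\in L^2). \tag{11}$$
Put $H=\nabla F$, $h_y=H_yD_yF$ and $\Gamma=\int h_y\,dy$. For $G\in\operatorname{dom}D$, (11) gives $\operatorname{Cov}(G,F)=\langle DG,H\rangle$. So (7) and (8) hold as before.

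*The covariance term.* If $0\le Z\le1$, then $|\nabla Z|\le1$ and $\|\nabla Z\|_2^2\le\frac14$, so $\|\nabla Z\|_{p'}\le c/4$. Apply (11) and Hölder's inequality to a clipped version of $\Gamma$, and pass to the limit as in Lemma 2. With $\ell=2\sqrt{2/\pi}$, this gives
$$|\operatorname{Cov}(\Gamma,f'(F))|\le\frac{c\ell}4\Big(\int\big\|\mathbb E_x|D_x\Gamma|\big\|_p^p\,dx\Big)^{1/p}.$$
Both $H_y$ and $D_xH_y=\mathbf 1_{\{x<y\}}\mathbb E_yD^2_{xy}F$ depend only on the points earlier than $y$. Jensen's inequality, (8) and Cauchy–Schwarz therefore give
$$\big\|\mathbb E_x|D_xh_y|\big\|_p\le\big\|\mathbb E_{x\vee y}|D_xh_y|\big\|_p\le2\bar a_y\bar b_{xy}+\mathbf 1_{\{x<y\}}\bar b_{xy}^2 .$$
By Minkowski's inequality, $|\operatorname{Cov}(\Gamma,f'(F))|\le\beta_1+\beta_2$.

*The remainder.* The function in (10) satisfies $\rho(t)=\max_{|\zeta|\le1}(2\zeta t-\zeta^2)$, and the maximiser is $t$ clipped to $[-1,1]$. Given $G\in L^2$, let $Z$ be $G$ clipped to $[-1,1]$. Then $|\mathbb EZ|\le1$ and $|\nabla Z|\le2$, so (11) gives
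$$\begin{aligned}\mathbb E\rho(G)&=2\,\mathbb EZ\,\mathbb EG-(\mathbb EZ)^2+\mathbb E\int\big(2\nabla_xZ\,\nabla_xG-(\nabla_xZ)^2\big)\,dx\\&\le\rho(\mathbb EG)+4\,\mathbb E\int\rho(\nabla_xG/2)\,dx .\end{aligned} \tag{12}$$
Freeze the points earlier than $y$. Then $D_yF$ is almost surely a square-integrable functional of the remaining Poisson process, and (12) and (10) give
$$\mathbb E_y\rho(D_yF)\le\frac2q|H_y|^q+\frac{2^{3-q}}q\int_{x\ge y}\mathbb E_y\big|\mathbb E_xD^2_{xy}F\big|^q\,dx .$$
Multiply by $|H_y|$, take expectations, integrate over $y$, and apply Cauchy–Schwarz to the last term. Since $|e_y|\le\rho(D_yF)$, we obtain $|\langle H,e\rangle|\le(\beta_3+\beta_4)/q$. ∎

## 6. Two by-products

The proofs above do not need moment inequalities, but the method also yields them. Let $1<p<2$. By scaling,
$$\int_0^\infty\rho(st)\,s^{-p-1}\,ds=C_p|t|^p\qquad\text{with }0<C_p<\infty .$$
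Apply (12) to $sG$ and integrate against $s^{-p-1}\,ds$. The result is the $p$-Poincaré inequality of [T, Corollary 4.3], with the same constant:
$$\mathbb E|G|^p\le|\mathbb EG|^p+2^{2-p}\|\nabla G\|_p^p\qquad(G\in L^2).$$

Now return to the setting of Section 1. For a field with $\|h\|_1<\infty$, the Skorohod integral is
$$\delta(h)=\int h_y(\chi-\delta_y)\,\chi(dy)-\int h_y\,dy .$$
The following estimate has a different form from the auxiliary estimate [T, Theorem 4.2], which we neither use nor reprove.

**Proposition 4.** *For $1<p<2$ and $\|h\|_1<\infty$,*
$$\mathbb E|\delta(h)|^p\le2^{2-p}\big(\|h\|_p^p+\|Dh\|_p^p\big).$$

*Proof.* Assume that the right side is finite. The Mecke equation gives $\|\delta(h)\|_1\le2\|h\|_1$, and $\mathbb E[Z\delta(h)]=\langle h,DZ\rangle$ for bounded $Z$. By clipping and Fatou's lemma, we may assume that $h$ is bounded.

Let $Z$ be $\delta(h)$ clipped to $[-1,1]$, and put $u=RDZ$. By (2), $|u|\le2$ and $|Du|\le2$. Identities (5) and (6) hold for every bounded $Z$, by an affine change. Hence
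$$\begin{aligned}\mathbb E\rho(\delta(h))&\le2\langle h,DZ\rangle-\operatorname{Var}Z\\&=2\langle h,u\rangle-\|u\|_2^2+2\langle Dh,Du\rangle-\|Du\|_2^2\\&\le4\,\mathbb E\int\rho(h_y/2)\,dy+4\,\mathbb E\iint\rho(D_xh_y/2)\,dx\,dy .\end{aligned}$$
Apply this to $sh$ and integrate against $s^{-p-1}\,ds$. ∎
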